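# Hard Lefschetz implies Hodge–Riemann for tropical fans

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hard Lefschetz theorems in combinatorial and tropical geometry are usually deduced from the Hodge–Riemann relations. We prove a converse. Suppose that Hard Lefschetz holds, for integral ample classes, on all the fans obtained from a tropical fan by taking powers, multiplying by a vector space and subdividing. Then the fan verifies the Hodge–Riemann relations, in all degrees and for all real ample classes.

It follows that, among homologically smooth fans, only the Kähler ones can be local models for a tropical Hard Lefschetz theorem, and that this theorem fails for some projective tropical homology manifolds. The results come from a characterization of the Kähler package valid for every Poincaré duality algebra generated in degree one.

## 1. Introduction

This paper studies how much positivity is contained in the Hard Lefschetz theorem.

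The Kähler package consists of Poincaré duality, Hard Lefschetz and the Hodge–Riemann relations. It was established for polytopes by McMullen and Karu [McM93, Kar04], for Soergel bimodules by Elias and Williamson [EW14], for matroids by Adiprasito, Huh and Katz [AHK18], and for smooth projective tropical varieties by Amini and Piquerez [AP20]. In these works, as in that of de Cataldo and Migliorini [dCM05], the invertibility of the Lefschetz operators is derived from the Hodge–Riemann inequalities. The inequalities themselves are transported from a situation where their sign is already known.

There are also Lefschetz theorems proved without these inequalities, such as Deligne's theorem in positive characteristic and the generic theorems for simplicial spheres [Adi18, PP20]. One might therefore hope for a tropical Hard Lefschetz theorem on a class of varieties larger than the one where Hodge–Riemann holds. We show that no enlargement of the class of local models can achieve this: *if Hard Lefschetz holds for all ample classes and survives products and toric bundles, then the Hodge–Riemann relations hold.*

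### 1.1. Chow–Kähler fans

By a *tropical fan* we mean a unimodular quasi-projective fan $\Sigma$ of pure dimension $n$, with positive weights verifying the balancing condition. Its Chow ring $A(\Sigma)$ is taken with rational coefficients, and the weights define a degree map on $A^n(\Sigma)$. *Ample classes* are those of strictly convex conewise linear functions. The star fan of a cone $\sigma$ is denoted by $\Sigma^\sigma$.

Assume the pairing $\deg(ab)$ on $A(\Sigma)$ is perfect. A class $\ell$ verifies *Hard Lefschetz* (HL) if $\ell^{n-2k}\colon A^k\to A^{n-k}$ is bijective for all $k\le n/2$. It verifies the *Hodge–Riemann relations* (HR) if moreover the form
$$\langle a,b\rangle:=(-1)^k\deg(\ell^{n-2k}ab)$$
is positive definite on the primitive part $P^k:=\ker(\ell^{n-2k+1})\cap A^k$. Following [AP23], $\Sigma$ is *Chow–Kähler* if each star fan, including $\Sigma$ itself, verifies Poincaré duality and HR for every ample class. We allow real ample classes here.

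**Theorem 1.1** (Hard Lefschetz implies Hodge–Riemann). *For a tropical fan $\Sigma$, the following are equivalent.*

1. *$\Sigma$ is Chow–Kähler.*
2. *For all $\sigma\in\Sigma$, $m\ge1$ and $k\ge0$, every tropical fan with weighted support $|\Sigma^\sigma|^m\times\mathbb R^k$ verifies Poincaré duality, and HL for every integral ample class.*

The implication (1) ⇒ (2) is known [ADH23, AP23]. The content of the theorem is the converse. Condition (2) only asks that countably many determinants be non-zero, and it determines the signature of every Hodge–Riemann form. In particular, it implies the Hodge index theorem, and with it the log-concavity of intersection numbers of ample classes.

### 1.2. Local models for tropical Hodge theory

The varieties of [AP20] are locally modelled on Bergman fans. In [AP20, §1.7], a wider class of possible charts is singled out, defined by tropical Poincaré duality and a vanishing condition. This led in [AP24a] to *homologically smooth* fans, whose open subsets all verify tropical Poincaré duality, and to *tropical homology manifolds*. A homologically smooth fan which is Chow–Kähler is called *Kähler*.

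**Theorem 1.2** (Necessity of the Kähler condition). *Let $\mathscr C$ be a class of homologically smooth tropical fans, closed under products and star fans. Suppose Hard Lefschetz holds for the integral ample classes of every projective tropical variety locally modelled on $\mathscr C$. Then every fan in $\mathscr C$ is Kähler.*

**Theorem 1.3** (Failure of Hard Lefschetz). *There is a projective tropical homology manifold, with all weights equal to one and with $H^{p,q}=0$ for $p\ne q$, on which Hard Lefschetz fails for an integral ample class.*

So the main theorem of [AP20] does not extend to this wider class of charts, even if one gives up the Hodge–Riemann relations.

### 1.3. Poincaré algebras and toric bundles

These theorems come from an algebraic statement. Fix a subfield $\mathbb K\subseteq\mathbb R$. A *Poincaré algebra* of dimension $n$ consists of

- a finite dimensional commutative graded $\mathbb K$-algebra $A=A^0\oplus\dots\oplus A^n$ generated by $A^1$;
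- a linear map $\deg\colon A^n\to\mathbb K$ for which the pairing $\deg(ab)$ is perfect;
- a non-empty open convex cone $\mathcal K_A\subseteq A^1_{\mathbb R}$ on which $\deg(\ell^n)>0$.

Elements of $\mathcal K_A$ are called *ample*, and they are called *rational* if they lie in $A^1$. In Section 2 we define toric bundles over $A$. The basic example is $A[\xi]/\prod_i(\xi-\alpha_i)$, in which $\xi$ is ample when all the $\alpha_i$ are. Let $\mathscr T(A)$ be the smallest class of Poincaré algebras which contains $A$ and is closed under tensor products and toric bundles.

**Theorem 1.4** (Characterization of the Kähler package). *For a Poincaré algebra $A$, the following are equivalent.*

1. *Every algebra in $\mathscr T(A)$ verifies HL for every rational ample class.*
2. *$A$ verifies HR for every real ample class.*

The implication (2) ⇒ (1) follows by the usual induction. For split projective bundles it appears in the work of Larson and Stapledon [LS26]; see also Larson and Partida [LP26]. Further consequences of (2) are drawn by Amini, Huh and Larson [AHL25]. Our contribution is (1) ⇒ (2).

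As an illustration, here is a situation where (1) is available from a source other than positivity.

**Corollary 1.5.** *Let $\Sigma$ be a tropical fan whose star fans verify Poincaré duality. If $\Sigma$ is, up to a multiple, the tropicalization of an irreducible variety over an algebraically closed field of any characteristic, then it is Chow–Kähler.*

In characteristic zero this follows from classical Hodge theory.

We note the limits of these results. Poincaré duality is assumed, not deduced. We give no bound on the tensor powers needed. We do not prove that the weight-monodromy property implies Hodge–Riemann.

### 1.4. Sketch of the proof of Theorem 1.4

Assume (1). The proof has three steps.

First, we show that a pencil $\ell-\theta\varphi$, with $\ell$ ample and $\varphi$ nef of square zero, degenerates only for real $\theta$. On a high tensor power, a non-real $\theta$ produces an oscillating integral, and we build a rational ample class for which this integral vanishes exactly.

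Second, we deduce that multiplication by a class of degree one cannot increase the number of negative directions of the Hodge–Riemann form. We use projective bundles as Bloch and Gieseker do [BG71]; see also [RT23]. The linear algebra is inspired by Krein's observation that eigenvalues of opposite types can collide and leave the real line [GLR05].

Third, we exhibit a toric bundle on which one such multiplication doubles the number of negative directions. This number must therefore be zero.

### 1.5. Organization of the paper

Section 2 introduces toric bundles. The three steps occupy Sections 3, 4 and 5. Section 6 contains the applications to tropical fans.

## 2. Toric bundles

This section collects the constructions and the standard facts needed later.

### 2.1. Basic definitions and results

Let $A$ be a Poincaré algebra and let $\ell$ verify HL. For $k\le n/2$ we have the orthogonal decomposition $A^k=P^k\oplus\ell A^{k-1}$. We denote by $\pi$ the projection onto $P^k$, and by $\nu_k(A,\ell)$ the number of negative eigenvalues of $\langle\cdot,\cdot\rangle$ on $P^k$. Thus HR means that all the $\nu_k$ vanish. These numbers are locally constant in any continuous family of pairs $(A,\ell)$ verifying HL.

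The tensor product $A\otimes B$ is given the cone $\mathcal K_A+\mathcal K_B$. Tensor products preserve HR [AP20, §3.1]. For non-zero $y\in A^1_{\mathbb R}$, we write $A_y:=A_{\mathbb R}/\operatorname{ann}(y)$, with the degree map $u\mapsto\deg(yu)$.

The next lemma is well known, cf. [AHK18, Proposition 7.15].

**Lemma 2.1.** *Let $\ell=\sum c_jy_j$, where $c_j>0$ and the $y_j$ span $A^1_{\mathbb R}$. If every $A_{y_j}$ verifies HR for $\ell$, then $A$ verifies HL for $\ell$.*

*Proof.* Let $u\in A^k_{\mathbb R}$ with $2k<n$ and $\ell^{n-2k}u=0$. Then $u$ is primitive in each $A_{y_j}$, and $\sum c_j\deg(y_j\ell^{n-1-2k}u^2)=0$. By HR we get $y_ju=0$ for all $j$. Poincaré duality gives $u=0$. ∎

### 2.2. Definition of toric bundles

Let $\Delta$ be a complete projective unimodular fan in $N_{\mathbb R}\simeq\mathbb R^r$, and let $M$ be the lattice dual to $N$. Let $S(\Delta)$ be the $\mathbb K$-algebra of conewise polynomial functions on $\Delta$, with its usual generators $x_\varrho$ indexed by the rays. For a strictly convex conewise linear function $f$, let $\Pi_f\subset M_{\mathbb R}$ be the convex hull of the linear functions which agree with $f$ on a maximal cone.

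We recall the following from [Bri97]. The ring $S(\Delta)$ is a free graded module over $\operatorname{Sym}M_{\mathbb K}$, and $S(\Delta)/(M)$ is the Chow ring $A(\Delta)$. There is a $\operatorname{Sym}M_{\mathbb K}$-linear map $\int\colon S(\Delta)\to\operatorname{Sym}M_{\mathbb K}$ of degree $-r$ which lifts the degree map, and for $f$ strictly convex we have the identity of power series
$$\int e^f=\int_{\Pi_f}e^{\mu}\,d\mu.\tag{2.1}$$

**Definition 2.2.** Let $c\colon M_{\mathbb K}\to A^1$ be linear. The *toric bundle* over $A$ with fiber $\Delta$ and twist $c$ is
$$A[\Delta,c]:=S(\Delta)\otimes_{\operatorname{Sym}M_{\mathbb K}}A,$$
with degree map $\deg\circ(\int\otimes\,\mathrm{id})$. Its ample classes are the $a+f$, with $a\in A^1_{\mathbb R}$ and $f$ strictly convex, such that $a+c(\Pi_f)\subset\mathcal K_A$.

This is a Poincaré algebra of dimension $n+r$, free as an $A$-module. Indeed, the pairing defined by $\int$ is perfect because it is so modulo $(M)$, and ample classes have positive volume by (2.1).

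**Example 2.3.** Let $\alpha_1,\dots,\alpha_e\in A^1$. Take for $\Delta$ the fan of $\mathbb P^{e-1}$ and set $c(x_i-x_j)=\alpha_j-\alpha_i$. With $\xi=\alpha_i+x_i$, we obtain
$$A[\xi]\Big/\prod_{i=1}^e(\xi-\alpha_i),\qquad\deg(\xi^{e-1}a)=\deg(a).$$
The class $\xi$ is ample if all the $\alpha_i$ are. We write $A[h]:=A\otimes\mathbb K[h]/(h^2)$ for the trivial bundle with fiber $\mathbb P^1$.

### 2.3. Deformation to the product

Set $Y_t:=A[\Delta,tc]$. A homogeneous basis of $S(\Delta)$ over $\operatorname{Sym}M_{\mathbb K}$ identifies all the $Y_t$ with one graded vector space, on which the product and the degree map depend polynomially on $t$. We have $Y_0=A\otimes A(\Delta)$.

For $t>0$, multiplying $S(\Delta)$ by $t^j$ in degree $j$ gives an isomorphism
$$Y_t\simeq Y_1,\qquad a+f\mapsto a+tf.\tag{2.2}$$
It respects the ample cones, and it respects the degree maps up to a positive factor.

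## 3. Reality of Lefschetz eigenvalues

From here to the end of §5.2, we assume condition (1) of Theorem 1.4 and write $\mathscr T=\mathscr T(A)$. This section proves the following.

**Theorem 3.1.** *Let $B\in\mathscr T$ have dimension $2p+1$. Let $\ell$ be a rational ample class, and let $\varphi\in B^1$ be such that $\varphi^2=0$ and $\ell+s\varphi$ is ample for all $s\ge0$. If*
$$\ell v=\theta\,\varphi v$$
*for some $\theta\in\mathbb C$ and some non-zero $v\in B^p_{\mathbb C}$, then $\theta$ is real.*

Suppose that $\theta$ is not real. It is a root of $\det(\ell-T\varphi\colon B^p\to B^{p+1})\in\mathbb K[T]$, and this polynomial does not vanish at $0$, by HL. Let $\theta_1=\theta,\theta_2,\dots,\theta_d$ be the conjugates of $\theta$ over $\mathbb K$. They are non-zero, and for each $i$ there is a non-zero $v_i\in B^p_{\mathbb C}$ with $\ell v_i=\theta_i\varphi v_i$. We use all the conjugates at once, so that the class we construct is rational.

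### 3.1. Choice of the parameters

For an integer $m\ge1$, set
$$I(u):=\int_0^1(1-t+tu)^m\,dt=\frac{1+u+\dots+u^m}{m+1},\qquad J(u):=\int_0^1t\,(1-t+tu)^m\,dt.$$
The coefficient of $u^j$ in $J$ is $\frac{j+1}{(m+1)(m+2)}$. Hence $(m+2)J=I+uI'$, and
$$\frac{J(u)}{I(u)}=\frac1{m+2}\Big(1+\sum_{\zeta^{m+1}=1,\ \zeta\ne1}\frac{u}{u-\zeta}\Big).\tag{3.1}$$

**Lemma 3.2.** *There are $m\ge1$ and $\lambda,s\in\mathbb Q_{>0}$ such that, for $u_i:=\lambda(\theta_i+s)/\theta_i$, all the $I(u_i)$ are non-zero and*
$$w:=\sum_{i=1}^d\frac{J(u_i)}{I(u_i)}$$
*is an element of $\mathbb K$ larger than $d$.*

*Proof.* Since $\theta$ is not real, the argument of $(\theta+s)/\theta$ is a non-constant continuous function of $s>0$. So there are real $\lambda_0,s_0>0$ for which $u_1$ is a root of unity different from $1$. Let $m+1$ be its order.

Keep $s=s_0$ and let $\lambda$ decrease to $\lambda_0$. A term $u_i/(u_i-\zeta)$ in (3.1) remains bounded unless $u_i=\zeta$ at $\lambda_0$. In that case it equals $\lambda/(\lambda-\lambda_0)$. There is at least one such term, and they all have the same sign, so $w\to+\infty$.

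The function $w$ is real valued, and it is continuous where the $I(u_i)$ are non-zero. Thus $w>d$ at some rational point $(\lambda,s)$. There $w$ is a symmetric rational function of $\theta_1,\dots,\theta_d$ with rational coefficients, so $w\in\mathbb K$. ∎

### 3.2. Proof of Theorem 3.1

The class $\ell':=\lambda(\ell+s\varphi)$ is rational and ample, and $\ell'v_i=\theta_iu_i\,\varphi v_i$. Divide the factors of $B^{\otimes dm}$ into $d$ groups of size $m$. Let $\alpha_i$, $\beta_i$ and $\Phi_i$ be the sums of the copies of $\ell$, $\ell'$ and $\varphi$, respectively, in the $i$-th group. Define
$$Z:=B^{\otimes dm}[h][\xi_1,\dots,\xi_d]\big/\big((\xi_i-\alpha_i)(\xi_i-\beta_i+h)\big)_{1\le i\le d},\qquad\xi:=\xi_1+\dots+\xi_d+wh.$$
This is a toric bundle over $B^{\otimes dm}[h]$ with fiber $(\mathbb P^1)^d$, so $Z\in\mathscr T$. The vertices of the cube associated to $\xi$ are sent to the classes
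$$\sum_{i\notin E}\alpha_i+\sum_{i\in E}\beta_i+(w-|E|)h,\qquad E\subseteq\{1,\dots,d\}.$$
These are ample because $w>d$. Therefore $\xi$ is a rational ample class.

Let $V:=v_1^{\otimes m}\otimes\dots\otimes v_d^{\otimes m}$. This is a non-zero element of $Z_{\mathbb C}$ of degree $dmp$. The dimension of $Z$ is $2dmp+D$, where $D:=dm+d+1$. We claim that $\xi^DV=0$, which contradicts HL.

We have $\alpha_iV=\theta_i\Phi_iV$, $\beta_iV=\theta_iu_i\Phi_iV$ and $\Phi_i^{m+1}=0$. So it is enough to prove $\xi^D=0$ in the ring
$$R:=\mathbb C[h,\Phi_1,\dots,\Phi_d,\xi_1,\dots,\xi_d]\big/\big(h^2,\ \Phi_i^{m+1},\ (\xi_i-\theta_i\Phi_i)(\xi_i-\theta_iu_i\Phi_i+h)\big).$$
The part of degree $D$ of $R$ is spanned by the single monomial $h\prod_i\Phi_i^m\xi_i$.

Under a relation $(x-a)(x-b)=0$ with $a,b$ nilpotent, the coefficient of $x$ in $e^x$ is $\int_0^1e^{(1-t)a+tb}\,dt$. The coefficient of $\xi_1\cdots\xi_d$ in $e^\xi$ is therefore
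$$e^{wh}\prod_{i=1}^d\int_0^1e^{(1-t+tu_i)\theta_i\Phi_i-th}\,dt.$$
In this expression, the coefficient of $h\prod_i\Phi_i^m$ is
$$\prod_{i=1}^d\frac{\theta_i^m\,I(u_i)}{m!}\cdot\Big(w-\sum_{i=1}^d\frac{J(u_i)}{I(u_i)}\Big)=0.$$
This proves the claim and the theorem. ∎

## 4. The index inequality

We now turn Theorem 3.1 into a statement about signatures.

**Theorem 4.1** (Index inequality). *Let $Y\in\mathscr T$ have dimension $n$. Let $\ell$ be a rational ample class, $\eta\in Y^1$, and $1\le k\le n/2$. Any subspace of $\pi(\eta Y^{k-1}_{\mathbb R})\subseteq P^k_{\mathbb R}$ on which $\langle\cdot,\cdot\rangle$ is negative definite has dimension at most $\nu_{k-1}(Y,\ell)$.*

### 4.1. Pencils of mixed forms

Let $B\in\mathscr T$ have dimension $2k+e-1$. For a tuple $\alpha=(\alpha_1,\dots,\alpha_e)$ of classes of degree one, set
$$P_\alpha:=\ker\big(\alpha_1\cdots\alpha_e\colon B^k_{\mathbb R}\to B^{k+e}_{\mathbb R}\big),\qquad Q_i(x,y):=\deg\Big(xy\prod_{j\ne i}\alpha_j\Big).$$
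In the next two lemmas we assume $e\ge2$.

**Lemma 4.2.** *Suppose the $\alpha_i$ are rational and ample. For $\tau\in\mathbb C\setminus\mathbb R$, the bilinear form $Q_e-\tau(Q_1+\dots+Q_{e-1})$ is non-degenerate on $P_\alpha\otimes\mathbb C$.*

*Proof.* Set $\kappa_1=\dots=\kappa_{e-1}=1$, $\kappa_e=2$ and $\theta:=1+\tau/(1+\tau)$. Then $\theta$ is not real, and our form equals $(1+\tau)\sum_i(\kappa_i-\theta)Q_i$. Suppose $u_0\ne0$ lies in its kernel.

By Poincaré duality, the annihilator of $P_\alpha$ in degree $k+e-1$ is $\alpha_1\cdots\alpha_eB^{k-1}_{\mathbb R}$. So there is $u_1\in B^{k-1}_{\mathbb C}$ with
$$\sum_i(\kappa_i-\theta)\prod_{j\ne i}\alpha_j\cdot u_0+\alpha_1\cdots\alpha_e\,u_1=0.$$
For $u:=u_0+hu_1\in B[h]_{\mathbb C}$, this says that $\prod_i\big(\alpha_i+(\kappa_i-\theta)h\big)\,u=0$.

Let $\chi(\xi):=\prod_i(\xi-\alpha_i-\kappa_ih)$ and $Z:=B[h][\xi]/(\chi)\in\mathscr T$. We have just seen that $\chi(\theta h)u=0$. Write
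$$\chi(\xi)=\chi(\theta h)+(\xi-\theta h)\,g(\xi),$$
with $g$ monic of degree $e-1$. Then $v:=g(\xi)u$ is non-zero, of degree $k+e-1$, and $\xi v=\theta hv$. The dimension of $Z$ is $2(k+e-1)+1$, and $\xi+sh$ is ample for all $s\ge0$. This contradicts Theorem 3.1. ∎

**Lemma 4.3.** *Let the $\alpha_i$ be real classes in the closure of $\mathcal K_B$. Suppose that $\alpha_1\cdots\alpha_e\colon B^k_{\mathbb R}\to B^{k+e}_{\mathbb R}$ is surjective and that $Q_{e-1}$ is non-degenerate on $P_\alpha$. Then the endomorphism $Q_{e-1}^{-1}Q_e$ of $P_\alpha$ has only real eigenvalues.*

*Proof.* The two conditions are open, and $P_\alpha$ varies continuously where the first one holds. Having real eigenvalues is a closed condition, so we may assume the $\alpha_i$ are rational and ample.

Multiply $\alpha_1,\dots,\alpha_{e-2}$ by a large integer $L$. This does not change $P_\alpha$. By Lemma 4.2,
$$\big(Q_{e-1}+L^{-1}(Q_1+\dots+Q_{e-2})\big)^{-1}Q_e$$
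has real eigenvalues. Now let $L$ tend to infinity. ∎

### 4.2. Proof of Theorem 4.1

We work with real coefficients. Define $b\colon P^{k-1}\to P^k$ by $b(w):=\pi(\eta w)$. Since $\pi$ kills multiples of $\ell$, the image of $b$ is $\pi(\eta Y^{k-1})$. Let $b^*$ be the adjoint of $b$ for the non-degenerate forms $\langle\cdot,\cdot\rangle$, and let $G:=b^*b$.

**Claim.** *The eigenvalues of $G$ have non-negative real parts.*

Admit this for the moment. The forms $\langle(G+s)\,\cdot,\cdot\rangle$ on $P^{k-1}$ are then non-degenerate for all $s>0$. Letting $s$ tend to infinity, we see that they all have $\nu_{k-1}(Y,\ell)$ negative eigenvalues. A negative definite subspace of the image of $b$ lifts to a subspace on which $\langle G\,\cdot,\cdot\rangle$ is negative definite, and this persists for small $s>0$. The theorem follows.

*Proof of the claim.* Set $a:=n-2k$, $B:=Y[h]$ and $\gamma:=\ell+h$. For $\delta\in B^1$, define a form on $B^k$ by
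$$q_\delta(v,v'):=(-1)^k\deg(\ell^a\delta\,vv').$$
We have
$$\ell^a\gamma^2(x+yh)=\ell^{a+2}x+(2\ell^{a+1}x+\ell^{a+2}y)h.\tag{4.1}$$
By HL for $\ell$, this map is injective on $B^{k-1}$. By duality, it is surjective from $B^k$ onto $B^{k+a+2}$.

Let $P$ be its kernel in $B^k$. The equation $\ell^{a+2}x=0$ means that $x=z+\ell w$ with $z\in P^k$ and $w\in P^{k-1}$. The vanishing of the second term in (4.1) then gives $y=-2w$. Thus
$$P=\{z+(\ell-2h)w\}\simeq P^k\oplus P^{k-1}.$$
Expanding the products, and using $\ell^{a+1}z=0$, we find
$$q_h=\langle z,z'\rangle-\langle w,w'\rangle,\qquad q_\ell=4\langle w,w'\rangle,\qquad q_\eta=-2\langle bw,z'\rangle-2\langle z,bw'\rangle+\langle Sw,w'\rangle,$$
where $S$ is the endomorphism of $P^{k-1}$ defined by $\langle Sw,w'\rangle=4(-1)^{k-1}\deg(\ell^{a+1}\eta ww')$. In particular, $q_\gamma=\langle z,z'\rangle+3\langle w,w'\rangle$ is non-degenerate on $P$.

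For small $\varepsilon>0$ we can therefore apply Lemma 4.3 to the tuple $\alpha=(\ell,\dots,\ell,\gamma+\varepsilon\delta,\gamma)$, with $a$ copies of $\ell$. Up to a common sign, $Q_{e-1}=q_\gamma$ and $Q_e=q_\gamma+\varepsilon q_\delta$. So $q_\gamma^{-1}q_\delta$ has real eigenvalues on $P_\alpha$. Letting $\varepsilon$ tend to zero, the same holds on $P$.

Take $\delta=\eta+s\ell$ with $s\in\mathbb R$. We conclude that
$$T_s(z,w):=\Big(-2bw,\ \tfrac13\big(-2b^*z+Sw+4sw\big)\Big)$$
has real eigenvalues for every real $s$.

For $y>0$, consider the operator
$$R(y):=3iy+\frac{4i}{y}\,G-S$$
on $P^{k-1}\otimes\mathbb C$. It has no real eigenvalue. Indeed, if $R(y)w=4sw$ with $s$ real and $w\ne0$, then $(-2bw/(iy),\,w)$ is an eigenvector of $T_s$ with eigenvalue $iy$.

For large $y$, the eigenvalues of $R(y)$ lie in the upper half-plane. By continuity, they do so for all $y>0$. Since $yR(y)$ tends to $4iG$ as $y$ tends to $0$, the claim follows. ∎

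## 5. Proof of Theorem 1.4

We prove (1) ⇒ (2) first for rational and then for real classes. The converse is treated last.

### 5.1. Doubling the negative directions

Let $\ell$ be a rational ample class of $A$, and suppose HR fails for $\ell$. Let $p$ be the smallest integer with $\nu:=\nu_p(A,\ell)>0$. We have $p\ge1$ because $\deg(\ell^n)>0$.

Choose $r\ge\max(3,\dim A^1)$. Let $\Delta$ be the fan of the blow-up of $(\mathbb P^1)^r$ at the two points $(0,\dots,0)$ and $(\infty,\dots,\infty)$. Its rays are generated by the vectors $\pm\mathfrak e_i$ and $\pm(\mathfrak e_1+\dots+\mathfrak e_r)$. Denote the corresponding variables by $y_i^\pm$ and $x_\pm$. Choose a twist $c$ such that the classes $c_i:=c(\mathfrak e_i^*)$ span $A^1$, and an integral strictly convex function $f$ on $\Delta$.

Consider the family $Y_t=A[\Delta,tc]$ of §2.3, with the class $\ell+f$. For small rational $t\ge0$, we have $Y_t\in\mathscr T$ and $\ell+f$ is rational and ample. Let $\pi_t$ be the corresponding projection onto the primitive part. Set $\eta:=x_++x_-$.

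**Lemma 5.1.** *For $t>0$, the space $\eta Y_t^p$ contains $x_+A^p+x_-A^p$.*

*Proof.* In $Y_t$ we have
$$y_i^+-y_i^-+x_+-x_-=tc_i\qquad\text{and}\qquad x_+x_-=x_+y_i^-=x_-y_i^+=0.$$
Hence $\eta\,(y_i^++x_+)=tc_ix_+$ and $\eta\,(y_i^-+x_-)=-tc_ix_-$. Since $A$ is generated in degree one and $p\ge1$, we have $A^p=\sum_ic_iA^{p-1}$. ∎

**Lemma 5.2.** *For small $t$, we have $\nu_p(Y_t,\ell+f)=\nu$, and $\pi_t(x_+A^p_{\mathbb R}+x_-A^p_{\mathbb R})$ contains a negative definite subspace of dimension $2\nu$.*

*Proof.* By continuity it is enough to treat $t=0$. The Lefschetz decomposition of $A$ gives an orthogonal decomposition
$$Y_0=\bigoplus_iP^i(A)\otimes T_i,\qquad T_i:=\mathbb K[x]/(x^{n-2i+1})\otimes A(\Delta),$$
in which $\ell+f$ acts as $x+f$. It follows that $P^j(Y_0)=\bigoplus_iP^i(A)\otimes P^{j-i}(T_i)$, and that the form on each summand is the product of the forms on its two factors. The ring $T_i$ is the cohomology ring of a smooth projective toric variety, so its primitive parts are positive definite.

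For $j=p$, the summands with $i<p$ are positive definite by the choice of $p$, and the summand with $i=p$ is $P^p(A)$. This gives the first assertion.

The classes $x_+$, $x_-$ and $x+f$ are linearly independent in $T_p^1$. Indeed, the two exceptional divisors are independent. Moreover, as $r\ge3$, some invariant curve avoids both of them, and $f$ has positive degree on it. So the primitive projections of $x_+$ and $x_-$ span a plane $W\subseteq P^1(T_p)$. The space in the statement contains $P^p(A)_{\mathbb R}\otimes W$, which has $2\nu$ negative eigenvalues. ∎

Apply Theorem 4.1 to $Y_t$, for a small rational $t>0$, with $k=p+1$. This is allowed because $2(p+1)\le n+r$. The two lemmas give $2\nu\le\nu$, a contradiction. Thus $A$ verifies HR for all rational ample classes. The same holds for every $B\in\mathscr T$, since $\mathscr T(B)\subseteq\mathscr T$.

### 5.2. From rational to real classes

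Let $\alpha_1,\dots,\alpha_e$ be rational ample classes of $A$. Let $Z=A[\xi]/(\chi)$ with $\chi(\xi)=\prod_i(\xi-\alpha_i)$, and write $\chi(\xi)=\chi(0)+\xi g(\xi)$. If a non-zero $u\in A^k_{\mathbb R}$ is killed by $\alpha_1\cdots\alpha_e$, then $v:=g(\xi)u$ is non-zero and $\xi v=0$.

If $e=n-2k$, then $Z$ has dimension $2(k+e-1)+1$, so HL forbids such a $v$. Therefore any product of $n-2k$ rational ample classes is an isomorphism from $A^k$ to $A^{n-k}$. This is the argument of [BG71].

Now let $e=n-2k+1$, and use the notation of §4.1. For non-zero $u\in P_\alpha$, the class $v$ is primitive of middle degree, and
$$\deg(v^2)=\deg\big(g(0)\,g(\xi)\,u^2\big)=(-1)^{e-1}\sum_iQ_i(u,u).$$
By HR for $Z$, we get $(-1)^k\sum_iQ_i(u,u)>0$. Replacing $\alpha_e$ by $\varepsilon\alpha_e$ and letting $\varepsilon$ tend to zero gives $(-1)^kQ_e(u,u)\ge0$. By the previous paragraph, $Q_e$ is non-degenerate on $A^k$ and on $\alpha_eA^{k-1}$, hence on the orthogonal $P_\alpha$ of the latter. We have proved:

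$(\ast)$ *for all $k\le n/2$ and all rational ample $\alpha_1,\dots,\alpha_e$ with $e=n-2k+1$, the form $(-1)^kQ_e$ is positive definite on $P_\alpha$.*

We show by induction on $n$ that $(\ast)$ implies HR for all real ample classes. The case $n=0$ is clear. Property $(\ast)$ passes from $A$ to $A/\operatorname{ann}(y)$ for any rational ample $y$, as one sees by adding $y$ in front of the tuple. So $A_y$ verifies HR for all real ample classes.

A real ample class is a positive combination of rational ample classes spanning $A^1$. By Lemma 2.1, HL holds on the whole of $\mathcal K_A$. This cone is connected and HR holds at its rational points, so HR holds everywhere. This proves (1) ⇒ (2). ∎

### 5.3. The converse

We use the descent lemma [CKS87, Cat08]: *if $A$ verifies HR for all real ample classes and $y$ is ample, then $A_y$ verifies HR for all these classes.*

Since tensor products preserve HR, it is enough to show that (2) passes from $A$ to $Y=A[\Delta,c]$. We may take $\mathbb K=\mathbb R$, and we argue by induction on $n+r$.

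Let $a+f$ be ample on $Y$. After subtracting from $f$ an interior point of $\Pi_f$, and changing $a$ accordingly, we may assume that $a$ is ample and $f$ is positive on all rays. So $a+f$ is a positive combination of all the $x_\varrho$ and of ample classes $y_j$ spanning $A^1$. The quotients
$$Y_{y_j}=A_{y_j}[\Delta,c]\qquad\text{and}\qquad Y_{x_\varrho}=A[\Delta^\varrho,c|_{\varrho^\perp}]$$
are toric bundles of smaller dimension, on which $a+f$ is ample. They verify HR by the descent lemma and the induction hypothesis. Lemma 2.1 gives HL on all of $\mathcal K_Y$.

Finally, HR holds for $a+f$ on the product $A\otimes A(\Delta)$. By continuity and (2.2), it holds for $a+tf$ on $Y$ when $t>0$ is small. It therefore holds on the connected cone $\mathcal K_Y$. ∎

## 6. Applications to tropical fans

We take $\mathbb K=\mathbb Q$. Recall that a class on a tropical fan is ample if, for each cone $\sigma$, it has a representative which vanishes on $\sigma$ and is positive on the rays of the link of $\sigma$. Ample classes form an open convex cone. They have positive volume, by induction on the dimension, because the weights are positive. So $A(\Sigma)$ is a Poincaré algebra as soon as it verifies Poincaré duality.

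### 6.1. Toric bundles as fans

**Lemma 6.1.** *Suppose $A(\Sigma)$ verifies Poincaré duality. Each $B\in\mathscr T(A(\Sigma))$ is the Chow ring of a tropical fan $\Sigma_B$ with weighted support $|\Sigma|^m\times\mathbb R^k$, for some $m$ and $k$, and $\mathcal K_B$ consists of ample classes of $\Sigma_B$. Each star fan of $\Sigma_B$ is supported on a product of star fans of $\Sigma$ and a vector space.*

*Proof.* Tensor products correspond to products of fans. Suppose the statement holds for $B$, and consider $B[\Delta,c]$. By (2.2), we may multiply $c$ by a positive integer. We can thus choose a conewise integral linear map $\psi\colon|\Sigma_B|\to N_{\mathbb R}$ such that $\mu\circ\psi$ represents $-c(\mu)$ for all $\mu\in M$.

Let $\Sigma'$ be the image of $\Sigma_B\times\Delta$ under the shear $(x,y)\mapsto(x,y+\psi(x))$. It is a unimodular fan with support $|\Sigma_B|\times N_{\mathbb R}$. Its star fans are shears of the products $\Sigma_B^\sigma\times\Delta^\tau$.

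The fans $\Sigma'$ and $\Sigma_B\times\Delta$ have the same Stanley–Reisner ring. The linear function $\mu\in M$ on $\Sigma'$ pulls back to $\mu(y)+\mu(\psi(x))$, and so imposes the relation $\mu=c(\mu)$. Hence $A(\Sigma')=B[\Delta,c]$.

Let $a+f$ be ample in the sense of Definition 2.2, and consider a cone $\sigma\times\tau$. Choose $\mu$ in the relative interior of the face of $\Pi_f$ corresponding to $\tau$, and write
$$a+f=(a+c(\mu))+(f-\mu).$$
The function $f-\mu$ vanishes on $\tau$ and is positive on the other rays of $\Delta$. The class $a+c(\mu)$ is ample on $\Sigma_B$, so it has a representative which vanishes on $\sigma$ and is positive on its link. Thus $a+f$ is ample on $\Sigma'$. ∎

*Proof of Theorem 1.1.* Assume (2) and fix $\sigma$. Then $A(\Sigma^\sigma)$ is a Poincaré algebra. A rational ample class has an integral multiple, so by Lemma 6.1 this algebra verifies condition (1) of Theorem 1.4. It therefore verifies HR for all real ample classes.

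Conversely, star fans of Chow–Kähler fans are Chow–Kähler, and so are complete projective unimodular fans. The property is preserved by products, and among quasi-projective simplicial fans it depends only on the support [ADH23, Theorem 1.6 and §5]; see also [AP23, Theorem 1.9]. This gives (2). ∎

### 6.2. Proof of Theorem 1.2

We use the following results of Amini and Piquerez. Homological smoothness depends only on the weighted support and is preserved by products [AP24a, §1.2]. If $\Sigma$ is homologically smooth, its canonical compactification $\overline\Sigma$ is a tropical homology manifold, and so verifies Poincaré duality [AP24a, Theorem 1.2]. Moreover $H^{p,q}(\overline\Sigma)=0$ for $p\ne q$, and $\bigoplus_pH^{p,p}(\overline\Sigma)\simeq A(\Sigma)$ as rings [AP24b]. As in [AP20], $\overline\Sigma$ is projective, polarized by the strictly convex functions on $\Sigma$.

Let $\Sigma\in\mathscr C$. By these results, $A(\Sigma)$ is a Poincaré algebra. For $B\in\mathscr T(A(\Sigma))$, the last assertion of Lemma 6.1 shows that $\overline{\Sigma_B}$ is locally modelled on $\mathscr C$. That is, it is covered by open subsets of spaces $(\mathbb R\cup\{\infty\})^j\times|\Sigma'|$ with $\Sigma'\in\mathscr C$.

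Its cohomology ring is $B$, which thus verifies HL for all rational ample classes. By Theorem 1.4, $\Sigma$ verifies HR. The same applies to its star fans, which belong to $\mathscr C$. ∎

### 6.3. Proof of Theorem 1.3

By the argument of §6.2, it is enough to find a homologically smooth tropical fan $\Sigma$, with weights one, which does not verify HR. One of the varieties $\overline{\Sigma_B}$ then violates Hard Lefschetz.

Tropical surfaces violating HR go back to Babaee and Huh [BH17], and we claim no novelty for their existence. The following one is easy to check.

Let $E$ be the set of seven points of the Fano plane. Its Bergman fan in $\mathbb R^E/\mathbb R(1,\dots,1)$ has rays $\mathfrak e_p$ for the points and $\mathfrak e_L=\sum_{p\in L}\mathfrak e_p$ for the lines. Let $\Sigma$ consist of the cones generated by $\mathfrak e_p$ and $-\mathfrak e_L$, for $p\in L$, and of their faces.

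*It is a unimodular fan.* A vector $a\mathfrak e_p-b\mathfrak e_L$, with $a,b\ge0$, has at least four of its seven coordinates equal to zero. It is therefore determined by its class modulo $(1,\dots,1)$. Its smallest coordinate is $-b$. If $b>0$, this value is taken at two or three points of $L$, which determine $L$. The vector then determines $a$, and also $p$ if $a>0$. So the relative interiors of the cones are disjoint. Unimodularity is inherited from the Bergman fan.

*It is balanced with weights one.* This follows from $\sum_{L\ni p}\mathfrak e_L=2\mathfrak e_p$ and $\sum_{p\in L}\mathfrak e_p=\mathfrak e_L$. The same relations give $\deg(x_p^2)=2$ and $\deg(x_L^2)=1$.

*It is homologically smooth.* By [AP24a, Theorem 1.8], this means two things. First, balancing is the only linear relation among the rays of each one-dimensional star fan. Second, the tropical Borel–Moore homology $H^{\mathrm{BM}}_{a,b}$ of each star fan vanishes unless $b$ is its dimension. The star fans of rays are those of the Bergman fan, up to the map $-\mathrm{id}$. The cellular Borel–Moore complex of $\Sigma$ depends only on the poset of cones and on their linear spans, so it is isomorphic to that of the Bergman fan. Both conditions follow, since Bergman fans are homologically smooth.

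*It is quasi-projective.* The function $\ell=\sum_px_p+\sum_Lx_L$ is positive on all rays. Its restrictions to the star fans of rays, which are tropical lines, have positive degrees $\deg(\ell x_p)=5$ and $\deg(\ell x_L)=4$. So $\ell$ is ample.

*It does not verify HR.* The seven classes $x_p$ are pairwise orthogonal and have positive squares, whereas HR allows only one positive eigenvalue on $A^1$. ∎

**Remark 6.2.** This fan and its star fans verify HL for every ample class, since in dimension at most two HL follows from Poincaré duality and positivity of the volume. So the auxiliary fans in Theorem 1.1 cannot be omitted.

### 6.4. Proof of Corollary 1.5

Suppose $\Sigma$ is a multiple of the tropicalization of an irreducible subvariety $U$ of a torus. Let $X$ be the closure of $U$ in the toric variety of $\Sigma$. Then $X$ is complete and meets every orbit in the expected dimension, and the degree map of $\Sigma$ is a positive multiple of integration over $X$ [MS15, §§6.4 and 6.7].

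An integral ample class $\ell$ of $\Sigma$ is ample on $X$. Indeed, let $V\subseteq X$ be a subvariety of positive dimension whose generic point lies in the orbit of $\sigma$. As $V$ is complete, it meets the boundary of this orbit. Representing $\ell$ by a function which vanishes on $\sigma$ and is positive on its link, we see that $\ell\cdot V$ is a non-zero effective cycle. The Nakai–Moishezon criterion applies by induction on $\dim V$.

By Poincaré duality for $A(\Sigma)$, the map from $A(\Sigma)$ to the étale intersection cohomology of $X$ is injective. Hard Lefschetz holds for the latter [BBD82]. So $\ell^{n-2k}$ is injective on $A^k(\Sigma)$, hence bijective onto $A^{n-k}(\Sigma)$.

The same reasoning applies to every fan $\Sigma_B$, which is a multiple of the tropicalization of $U^m\times\mathbb G_m^k$. By Theorem 1.4, $\Sigma$ verifies HR.

Finally, an irreducible component of the intersection of $X$ with the orbit of $\sigma$ tropicalizes to a non-zero balanced weight on the facets of $\Sigma^\sigma$. By Poincaré duality for $\Sigma^\sigma$, this weight is proportional to the given one. So the above applies to all the star fans. ∎
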